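\documentclass[fleqn,12pt]{article}
\usepackage{amsfonts,amsthm,amssymb,amsmath}

\newtheorem{theo}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{coro}{\bf Corollary}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\B}{{\cal B}}
\newcommand{\Ru}{{\cal R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{An Asymmetric Siegel Lemma\\ and Divisibility of Subset Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent {\bf Abstract.}
Consider a linear form $L(x)=a_1x_1+\ldots+a_nx_n$ with positive
integer coefficients which vanishes at no non--zero point of
$\{-1,0,1,2\}^n$. We prove that
$$ \max_i a_i\ge (1-o(1))\,2^n\,, $$
where the constant $1$ is optimal, and that
$a_1+\ldots+a_n\ge n2^{n-1}$ for every $n$.

We apply this to a problem of Erd\H os and S\'ark\"ozy, who asked for
the size $f(N)$ of the largest subset of $\{1,\ldots,N\}$ in which no
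non--empty subset sum divides another. The known bounds differed by
$\frac12\log_2\log_2N+O(1)$. We show that
$\lfloor\log_2(N+1)\rfloor\le f(N)\le\lceil\log_2N\rceil$ for all
$N\ge2$, and that $f(N)=\lfloor\log_2N\rfloor$ for almost all $N$. The
proofs use the box principle, the Bollob\'as inequality and a random
walk on the integers.

\bigskip
\noindent {\bf Keywords:} Siegel's lemma, subset sums, primitive sets,
faces of the cube, recurrence

\bigskip
\noindent {\bf 2020 MS Classification:} 11B75, 11B13, 11D04, 05D05

\section{Introduction}

Let $a=(a_1,\ldots,a_n)$ be a vector of positive integers. Put
$||a||=\max_i a_i$ and $L(x)=a_1x_1+\ldots+a_nx_n$. Results of the type
of Siegel's Lemma say that the equation
\begin{equation}
L(x)=0 \label{eq}
\end{equation}
has a non--zero integral solution in a prescribed box once $||a||$ is
small enough.

For the box $\{-1,0,1\}^n$ this is the problem of Erd\H os and Moser
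\cite{Er} on distinct subset sums. Dubroff, Fox and Xu \cite{DFX} showed
that a solution exists if
\begin{equation}
||a||<\binom{n}{\lfloor n/2\rfloor}\sim\sqrt{\frac{2}{\pi}}\,
\frac{2^n}{\sqrt n}\,,\label{old}
\end{equation}
and Chakraborty \cite{Ch} has recently improved the constant. Erd\H os
conjectured that the factor $\sqrt n$ can be removed. This was disproved
in 2026 (see \cite{AB}), and Alexeev \cite{Ale} constructed forms with
$||a||=O(2^n/n^{1/3})$ and no solution.

We show that the picture changes if the box is extended by one unit on
one side. Put
\[ \B=\{-1,0,1,2\}^n \]
and call $a$ {\em admissible} if (\ref{eq}) has no non--zero solution in
$\B$. Our principal result gives the asymptotic size of the smallest
admissible vector.

\begin{theo}\label{main}
For every $\eps>0$ and all sufficiently large $n$, every admissible
vector $a\in\Z^n$ satisfies
\begin{equation}
||a||>(1-\eps)\,2^n\,.\label{sharp}
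\end{equation}
\end{theo}

The next bound is weaker by a factor $2$, but it holds for every $n$ and
has a very short proof.

\begin{theo}\label{explicit}
Every admissible vector $a\in\Z^n$ satisfies
\[ a_1+\ldots+a_n\ge n\,2^{n-1}\,. \]
\end{theo}

\noindent{\bf Remark 1}
\begin{enumerate}
\item[(1)] The constant in (\ref{sharp}) is optimal, since the vector
with coordinates
\begin{equation}
a_i=2^n-2^{i-1}\,,\qquad i=1,\ldots,n\,,\label{example}
\end{equation}
is admissible (see Section \ref{sec_cor}).
\item[(2)] As far as we know, the only earlier lower bounds for
admissible vectors are those for distinct subset sums, which are of
order $2^n/\sqrt n$.
\end{enumerate}

The box $\B$ arises from a question on divisibility. Say that a finite
set of positive integers is {\em sum--primitive} if, among the sums of
its non--empty subsets, no number divides a different one. Let $f(N)$ be
the largest size of a sum--primitive subset of $\{1,\ldots,N\}$. The
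problem of finding $f(N)$ is due to Erd\H os and S\'ark\"ozy (see
\cite{ELRSS} and \cite{Bl}). Erd\H os, Lev, Rauzy, S\'andor and
S\'ark\"ozy \cite{ELRSS} proved that
\begin{equation}
\log_2N-1<f(N)\le\log_2N+\tfrac12\log_2\log_2N+O(1)\,.\label{ELRSS}
\end{equation}
The lower bound comes from the set (\ref{example}). The upper bound
holds because a sum--primitive set has distinct subset sums, and
(\ref{old}) affects only its term $O(1)$. The expected answer
$\log_2N+O(1)$ would have followed from the conjecture of Erd\H os. By
Alexeev's construction, distinctness of the sums alone cannot reduce the
second term in (\ref{ELRSS}) below $\frac13\log_2\log_2N$. Our theorems
remove this term and determine $f(N)$ exactly for almost all $N$.

\begin{coro}\label{cor}
For every $N\ge2$
\begin{equation}
\lfloor\log_2(N+1)\rfloor\le f(N)\le\lceil\log_2N\rceil\,.\label{two}
\end{equation}
Moreover, for every $\eps>0$ and all sufficiently large $m$,
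\begin{equation}
f(N)=m\qquad\mbox{whenever}\qquad 2^m-1\le N\le(2-\eps)\,2^m\,.
\label{exact}
\end{equation}
In particular, $f(N)=\lfloor\log_2N\rfloor$ outside a set of density
zero.
\end{coro}

\noindent{\bf Remark 2}
\begin{enumerate}
\item[(1)] The upper bounds use only that no non--empty subset sum is
twice another. The passage from subset sums to small solutions of
(\ref{eq}) was used for distinct subset sums by Aliev \cite{Ali}, who
attributes it to Schinzel.
\item[(2)] For $N$ just below a power of two, (\ref{two}) leaves two
possible values, and we do not decide between them. Theorem \ref{main}
is proved by compactness, and we give no rate of convergence.
\end{enumerate}

The example (\ref{example}) explains the proof of Theorem \ref{main}.
There $2a_j=a_{j+1}+2^n$. So adding $a_j$ to a subset sum produces
another subset sum and some carries, each worth $2^n$, and the mean
number of carries is about $1$. We show that every admissible vector
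with $||a||<2^n$ has carries of a similar kind, again at least $1-o(1)$
on average. This limits how often a random walk can return to the set of
subset sums. If $||a||$ is too small, the box principle forces more
returns than the limit allows.

\section{Faces of the cube}\label{sec_faces}

Let $C=\{0,1\}^n$, with the uniform probability measure and the
coordinatewise order. Let $e_1,\ldots,e_n$ be the unit vectors, and let
$|w|$ denote the number of non--zero coordinates of a vector $w$. With
$w\in\{-1,0,1\}^n$ we associate the face
\[ F(w)=\{x\in C:\ x+w\in C\}\,, \]
which has measure $2^{-|w|}$. The faces $F(w)$ and $F(w')$ are disjoint
if and only if $w-w'$ has a coordinate $\pm2$.

For $w\ne w'$ we write $w\prec w'$ if $w-w'\in\B$. Equivalently, there
are $x\in F(w)$ and $x'\in F(w')$ with $x\le x'$. A family containing no
pair $w\prec w'$ is called an {\em antichain}. The first lemma is a form
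of the Bollob\'as inequality \cite{Bo}, proved by Lubell's method
\cite{Lu}.

\begin{lemma}\label{bollobas}
Let $W\subset\{-1,0,1\}^n$ be an antichain and let $R\ge1$. Then at most
$2^R$ members of $W$ have $|w|\le R$, and
\[ \sum_{w\in W,\ |w|>R}2^{-|w|}\le R^{-1/2}\,. \]
If $0\notin W$, then also $\sum_{w\in W}2^{-|w|}\le1/2$.
\end{lemma}

\begin{proof}
A maximal chain in $C$ meets at most one of the faces $F(w)$, $w\in W$.
A random maximal chain meets $F(w)$ with probability
$\binom{|w|}{b}^{-1}$, where $b$ is the number of positive coordinates
of $w$. Hence
\[ \sum_{w\in W}\binom{|w|}{\lfloor|w|/2\rfloor}^{-1}\le1\,. \]
It remains to note that $\binom{c}{\lfloor c/2\rfloor}$ is at most
$2^c$, and at most $\min\{2^{c-1},2^c/\sqrt c\}$ when $c\ge1$.
\end{proof}

We call $W\subset\{-1,0,1\}^n$ an {\em $\eps$--tiling} if the faces
$F(w)$, $w\in W$, are pairwise disjoint and have total measure at least
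$1-\eps$, and the supports of the vectors $w\in W$ are non--empty and
pairwise distinct. A {\em height} on $W$ is a function
$h:W\to\{0,1,2,\ldots\}$ such that $h(w)<h(w')$ whenever $w\prec w'$.

\begin{lemma}\label{height}
For every $\delta>0$ there is $\eps>0$, independent of $n$, such that
every height $h$ on an $\eps$--tiling $W$ satisfies
\begin{equation}
\sum_{w\in W}2^{-|w|}h(w)\ge1-\delta\,.\label{mean_height}
\end{equation}
\end{lemma}

\begin{proof}
Denote the sum in (\ref{mean_height}) by $H$. Let $\beta(\eps)$ be its
infimum over all dimensions, all $\eps$--tilings and all heights. As
$\eps$ decreases to $0$, $\beta(\eps)$ increases to a limit
$\beta\in[0,\infty]$, and we have to show that $\beta\ge1$. Take
$\eps<1/4$, an $\eps$--tiling $W$ and a height $h$.

Suppose first that some $w_0\in W$ has $h(w_0)=0$ and $|w_0|=1$. The
family $W$ has other members. If $w_0=-e_m$, all of them satisfy
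$w\prec w_0$, which is impossible. So $w_0=e_m$ for some $m$. Every
other $w\in W$ then has $w_m=-1$ and $w_0\prec w$, and its support is
not $\{m\}$. Deleting the $m$--th coordinate from these vectors gives a
$2\eps$--tiling in dimension $n-1$, on which $h-1$ is a height. Thus
\[ H\ge\tfrac12\left(1-2\eps+\beta(2\eps)\right). \]

Suppose now that $|w|\ge2$ whenever $h(w)=0$. Let $R$ be the largest
integer with $4^{-R}>\eps$. We claim that at most one member of height
$0$ has $|w|\le R$. Assume that $w$ and $w'$ are two such members. The
points of $C$ vanishing on both supports form a set of measure at least
$4^{-R}$, so one of them lies in a face $F(w'')$ with $w''\in W$. This
point is below a point of $F(w)$ and below a point of $F(w')$. Since
$w''$ differs from at least one of $w,w'$, we get $w''\prec w$ or
$w''\prec w'$, a contradiction.

Let $m_i$ be the total measure of the faces of height $i$. Members of
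equal height form an antichain. By the claim and Lemma \ref{bollobas},
$m_0\le1/4+R^{-1/2}$ and $m_1\le1/2$. Therefore
\[ H\ge2(1-\eps)-2m_0-m_1\ge1-2\eps-2R^{-1/2}\,. \]
Letting $\eps\to0$, we obtain $\beta\ge\min\{(1+\beta)/2,\,1\}$ from the
two cases. Hence $\beta\ge1$.
\end{proof}

\section{An application of the box principle}\label{sec_box}

In Sections \ref{sec_box}--\ref{sec_main} we assume that Theorem
\ref{main} is false. Thus there are $0<\alpha<1$ and, for an infinite
sequence of dimensions $n$, admissible vectors $a$ with
\[ ||a||\le\alpha\,2^n\,. \]
The symbols $o(\cdot)$ refer to $n\to\infty$ along this sequence, with
all other parameters fixed. We shall pass to a subsequence countably
many times, which is justified by the diagonal procedure.

Let $S=L(C)$ be the set of subset sums. Admissibility means that
\begin{equation}
z\in\{0,1,2\}^n,\quad x\in C,\quad L(z)=L(x)\qquad\mbox{imply}\qquad
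z=x\,.\label{unique}
\end{equation}
In particular, $S$ has $2^n$ elements.

Let $x\in C$ and $j_1,j_2,\ldots,l_1,l_2,\ldots\in\{1,\ldots,n\}$ be
independent and uniformly distributed. For $s,t\ge0$ put
\[ X_{s,t}=L(x)+(a_{j_1}+\ldots+a_{j_s})-(a_{l_1}+\ldots+a_{l_t})\,. \]
We may assume that, for every finite set $Z$ of pairs $(s,t)$, the limit
\[ \pi(Z)=\lim_{n\to\infty}\Pr\left(X_{s,t}\in S\mbox{ for some }
(s,t)\in Z\right) \]
exists. Let $q(s)=\sup_T\pi(\{s\}\times\{0,\ldots,T\})$. The two parts
of the next lemma are analogues of the recurrence theorems of Poincar\'e
and of Khintchine \cite{Kh}.

\begin{lemma}\label{recurrence}
We have
\begin{enumerate}
\item[{\rm(i)}] $\pi(\{1,\ldots,R\}\times\{0,\ldots,R\})\to1$ as
$R\to\infty$;
\item[{\rm(ii)}] $\limsup_{s\to\infty}q(s)\ge1/(2\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $m=\lfloor n/2\rfloor$ and choose {\em distinct} indices
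$j'_1,\ldots,j'_m,l'_1,\ldots,l'_m$ uniformly at random. Let
\[ A_s=a_{j'_1}+\ldots+a_{j'_s}\,,\qquad
B_t=a_{l'_1}+\ldots+a_{l'_t}\,. \]
A {\em state} is a triple $(x,s,t)$ with $x\in C$, $0\le s\le m$,
$1\le t\le m$ and $x_{l'_t}=1$. Its {\em label} is the integer
$L(x)-A_s+B_t$. There are $m(m+1)2^{n-1}$ states and at most $2n2^n$
labels. So the number of labels is $O(1/n)$ times the number of states.

Let $(x,s,t)$ and $(x',s',t')$ be states with the same label and
$s\le s'$. Then
\begin{equation}
L(x')=L(x)+(A_{s'}-A_s)-(B_{t'}-B_t)\,.\label{same_label}
\end{equation}
If $t>t'$, the right hand side is $L(z)$ for some $z\in\{0,1,2\}^n$ with
$z_{l'_t}=2$, contrary to (\ref{unique}). Hence $t\le t'$. If $s=s'$, it
follows that $t=t'$ and $x=x'$. Thus the states with a given label form
a sequence in which $s$ increases strictly and $t$ does not decrease.

Choose a state $(x,s,t)$ uniformly at random and fix $R$. With
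probability $1-o(1)$ we have $s,t\le m-R$. In that case
$j'_{s+1},\ldots,j'_{s+R}$, $l'_{t+1},\ldots,l'_{t+R}$ is a uniform
sample without repetition. Given this sample, the density of $x$ with
respect to the uniform measure is twice the proportion of ones among the
other $n-2R$ coordinates of $x$. Hence the joint law of $x$ and the
sample differs by $o(1)$, in total variation, from that of the
independent variables $x,j_1,\ldots,j_R,l_1,\ldots,l_R$. Under this
comparison the right hand side of (\ref{same_label}) becomes
$X_{s'-s,\,t'-t}$.

(i) Along the states with one label, the increments of $s+t$ add up to
at most $n$. So all but at most $1+n/R$ of these states have a successor
for which the increment is at most $R$. A random state therefore has
such a successor with probability $1-O(1/R+1/n)$, and (i) follows from
(\ref{same_label}).

(ii) Let $V_s$ be the set of labels of the states with second entry $s$.
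Then $V_s=V_0-A_s$ and $\#V_s=m2^{n-1}$. By symmetry the quantity
\[ c(s)=\frac{\E\,\#(V_u\cap V_{u+s})}{m2^{n-1}}\,,\qquad 0\le u\le m-s\,,
\]
does not depend on $u$. Fix $s\ge1$. Up to $o(1)$, $c(s)$ is the
probability that a random state $(x,u,t)$ shares its label with a state
of the form $(x',u+s,t')$. For one label, the differences $t'-t\ge0$
over all such pairs add up to at most $sm$, as one sees by treating each
residue class of $u$ modulo $s$ separately. So the pairs with $t'-t>T$
contribute $O(s/T)$ to the probability. The remaining pairs contribute
at most $\pi(\{s\}\times\{0,\ldots,T\})+o(1)$. As $T$ is arbitrary,
\begin{equation}
c(s)\le q(s)+o(1)\,.\label{c_q}
\end{equation}

The variance of $L$ on $C$ is at most $n4^n$. By Chebyshev's inequality,
$L(x)$ is within $n^{2/3}2^n$ of its mean for all but $o(2^n)$ points
$x\in C$. Also $0\le B_t\le\alpha m2^n$. Hence, for fixed $K$, there is
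an interval of $(1+o(1))\alpha m2^n$ integers which contains all but
$o(m2^n)$ elements of each of $V_0,\ldots,V_{K-1}$. The Cauchy--Schwarz
inequality gives
\[ \sum_{0\le s,s'<K}\#(V_s\cap V_{s'})\ge(1-o(1))\,
\frac{(Km2^{n-1})^2}{\alpha m2^n}\,. \]
Taking expectations and using (\ref{c_q}), we get
\[ K+2\sum_{s=1}^{K-1}(K-s)\,q(s)\ge\frac{K^2}{2\alpha}\,. \]
Letting $K\to\infty$ proves (ii).
\end{proof}

\section{Carrying rules}\label{sec_rules}

A {\em rule} consists, for each $n$ of our sequence, of an integer $g$
and a set $\Ru$ of pairs $(j,w)$, with $1\le j\le n$ and
$w\in\{-1,0,1\}^n$, such that
\[ a_j=L(w)+g\qquad\mbox{and}\qquad|w|\le R\,. \]
The bound $R$ must not depend on $n$. For a given $j$ the vectors $w$
have the same value of $L$, so they form an antichain by admissibility.
By Lemma \ref{bollobas} there are at most $2^R$ of them.

The rule {\em covers} the pair $(x,j)$ if $x\in F(w)$ for some
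$(j,w)\in\Ru$. In this case
\begin{equation}
L(x)+a_j=L(x+w)+g\,,\qquad x+w\in C\,,\label{carry}
\end{equation}
so $g$ plays the part of a carry. The rule is {\em spread} if, uniformly
in $m$, only $o(n)$ of its pairs have $w_m\ne0$. A finite or countable
list of rules is {\em complete} if for every $\eps>0$ there are finitely
many rules in the list which, for all large $n$, together cover a
uniformly random pair $(x,j)$ with probability at least $1-\eps$.

\begin{lemma}\label{complete}
After passing to a subsequence, there is a complete list of spread
rules.
\end{lemma}

\begin{proof}
Given $\eps>0$, choose $R$ such that the limit probability in Lemma
\ref{recurrence}~(i) exceeds $1-\eps/2$. For large $n$ we can fix
$j_2,\ldots,j_R,l_1,\ldots,l_R$ so that the conditional probability
still exceeds $1-\eps/2$. This gives $R(R+1)$ integers $g$ with the
following property: for a random pair $(x,j)$, with probability at least
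$1-\eps/2$ one of the numbers $L(x)+a_j-g$ is in $S$. This means that
$x\in F(w)$ for some $w$ with $L(w)=a_j-g$. By Lemma \ref{bollobas}, the
vectors with $|w|>R'$ contribute at most $R(R+1)/\sqrt{R'}$ to this
probability, which is less than $\eps/2$ for large $R'$. The other
vectors form $R(R+1)$ rules with the bound $R'$. Taking
$\eps=1/2,1/3,\ldots$, we obtain a complete list.

We now replace each rule $(g,\Ru)$ of this list, with bound $R$, by
countably many spread rules. As in the $\Delta$--system method
\cite{ER}, we split off the coordinates which occur too often. Enumerate
the coordinates as $m_1,m_2,\ldots$ so that the numbers
\[ \eta_u(n)=\frac1n\,\#\{(j,w)\in\Ru:\ w_{m_u}\ne0\} \]
do not increase with $u$. Their sum is at most $R2^R$. We may assume
that $\eta_u(n)\to\eta_u$ for each $u$, and then $\sum_u\eta_u<\infty$.
Let $K=K(n)$ tend to infinity so slowly that
$\sum_{u\le K}|\eta_u(n)-\eta_u|\to0$.

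Let $\theta=(\theta_1,\theta_2,\ldots)$ be a finitely supported sequence
with terms in $\{-1,0,1\}$. Take the pairs $(j,w)\in\Ru$ with
$w_{m_u}=\theta_u$ for all $u\le K$, and replace these $K$ coordinates
of $w$ by zeros. The resulting pairs form a rule with the integer
$g+\sum_{u\le K}\theta_ua_{m_u}$. This rule is spread, because
$\eta_u(n)\le R2^R/K$ for $u>K$.

The replacement can only enlarge the faces $F(w)$. Moreover, the
finitely many $\theta$ supported in $\{1,\ldots,K_0\}$ account for all
pairs of $\Ru$ except at most $(\sum_{u>K_0}\eta_u+o(1))\,n$. Each
omitted pair covers $(x,j)$ with probability at most $1/n$. Since $K_0$
is arbitrary, the new list is complete.
\end{proof}

Denote the rules of Lemma \ref{complete} by $(g_i,\Ru_i)$, $i\ge1$, and
put in front of them the spread rule
\[ g_0=0\,,\qquad\Ru_0=\{(j,e_j):\ 1\le j\le n\}\,. \]
Delete from each rule the pairs which belong to an earlier one. We may
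assume that the limits
\[ p_i=\lim_{n\to\infty}\frac1n\sum_{(j,w)\in\Ru_i}2^{-|w|} \]
exist, and we discard the rules with $p_i=0$. The list remains complete,
and $p_0=1/2$. Put
\[ W_I(j)=\{w:\ (j,w)\in\Ru_i\mbox{ for some }i\le I\}\,. \]

We shall use the following consequence of the rules being spread. Fix
$i$, $i'$ and $c>0$. Suppose that for at least $cn$ values of $j$ we are
given pairs $(j,w)\in\Ru_i$ and $(j,w')\in\Ru_{i'}$. All the differences
$d=w'-w$ satisfy
\begin{equation}
L(d)=g_i-g_{i'}\,.\label{difference}
\end{equation}
Their supports have bounded size, and a set of boundedly many
coordinates meets only $o(n)$ of them. So, for large $n$, we can select
greedily any fixed number of these differences whose supports are
pairwise disjoint and avoid a given set of bounded size.

\begin{lemma}\label{tiling}
Fix $I$. For all but $o(n)$ values of $j$, the members of $W_I(j)$ have
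pairwise disjoint faces and pairwise distinct non--empty supports.
Consequently $\sum_ip_i=1$.
\end{lemma}

\begin{proof}
Let $w\ne w'$ and $d=w'-w$. If $F(w)$ meets $F(w')$, then
$d\in\{-1,0,1\}^n$. If $w$ and $w'$ have the same support, then
$d/2\in\{-1,0,1\}^n$. Suppose that, for some $i,i'\le I$ and infinitely
many $n$, one of these two cases occurs for at least $cn$ values of $j$.
Select two such differences $d_1,d_2$ with disjoint supports. By
(\ref{difference}), $d_1-d_2$ in the first case, or $(d_1-d_2)/2$ in the
second, is a non--zero solution of (\ref{eq}) in $\{-1,0,1\}^n$. This is
impossible. The vector $w=0$ is excluded as well, since its face meets
$F(e_j)$.

Disjointness gives $\sum_ip_i\le1$, and completeness gives the opposite
inequality.
\end{proof}

Let $\mu$ be the uniform distribution on $S$, let $\lambda$ be the law
of $a_j$ for a uniformly random $j$, and let
$\nu=\sum_ip_i\delta_{g_i}$, where $\delta_g$ is the unit mass at $g$.
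We write $||\cdot||_1$ for the $\ell_1$ norm of a measure on $\Z$.

\begin{lemma}\label{replace}
We have $||\mu*\lambda-\mu*\nu||_1=o(1)$.
\end{lemma}

\begin{proof}
Fix $i$ and consider the function
\[ f_i(y)=\frac1n\,\#\{(j,w)\in\Ru_i:\ y\in F(-w)\}\,,\qquad y\in C\,. \]
Its mean is $p_i+o(1)$. The rule has $O(n)$ pairs, and the support of
each meets the supports of $o(n)$ others. So the variance of $f_i$ is
$o(1)$.

For every $(j,w)\in\Ru_i$ and $x\in F(w)$, place the mass $1/(n2^n)$ at
the point $L(x)+a_j$. Call the resulting measure $\rho_i$. By
(\ref{carry}) it has mass $2^{-n}f_i(y)$ at $L(y)+g_i$ for each
$y\in C$. Hence $||\rho_i-p_i\,\mu*\delta_{g_i}||_1=o(1)$. By Lemma
\ref{tiling}, the measure $\sum_{i\le I}\rho_i$ is dominated by
$\mu*\lambda$ after a mass $o(1)$ is removed. Therefore
\[ ||\mu*\lambda-\mu*\nu||_1\le2\sum_{i>I}p_i+o(1) \]
for every $I$.
\end{proof}

For two indices $i',i$, possibly equal, consider the proportion of those
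$j$ for which there are $(j,w')\in\Ru_{i'}$ and $(j,w)\in\Ru_i$ with
$w'\prec w$. We may assume that it converges. If the limit is positive,
we write $i'\to i$ and call $g_i-g_{i'}$ a {\em rise}. Since
$e_j\prec w$ for every $w\ne e_j$, and $p_i>0$, we have $0\to i$ for all
$i\ge1$. Put
\[ \varphi(b)=\Pr(L(x)+b\in S)=2^{-n}\,\#\left(S\cap(S-b)\right),
\qquad b\in\Z\,. \]

\begin{lemma}\label{rises}
Fix arrows $i'_1\to i_1,\ldots,i'_u\to i_u$. Let $b_v$ be the sum of the
first $v$ of the corresponding rises, with $b_0=0$. Then, uniformly in
$c\in\Z$,
\begin{equation}
\sum_{v=0}^u\varphi(c-b_v)\le1+o(1)\,.\label{once}
\end{equation}
In particular, the relation $\to$ has no directed cycles or loops.
\end{lemma}

\begin{proof}
We show first that $\varphi(b_u)=o(1)$ if $u\ge1$. Let $R$ be a common
bound for the rules involved, and fix an integer $k$. By Lemma
\ref{tiling} and the greedy selection above, there are vectors
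$d_{v,r}\in\B$, for $1\le v\le u$ and $1\le r\le k$, with pairwise
disjoint supports of size at most $2R$, such that
$L(d_{v,r})=b_v-b_{v-1}$ and each $d_{v,r}$ has a coordinate equal to
$2$.

For a random $x\in C$, the events $x+d_{v,r}\in\{0,1,2\}^n$ are
independent and have probability at least $4^{-R}$. So, outside an event
of probability at most $u(1-4^{-R})^k$, one of them occurs for each $v$.
Adding these $u$ vectors to $x$, we get a vector $z\in\{0,1,2\}^n$ which
has a coordinate $2$ and satisfies $L(z)=L(x)+b_u$. By (\ref{unique}),
$L(x)+b_u\notin S$. As $k$ is arbitrary, $\varphi(b_u)=o(1)$.

In the same way $\varphi(b_{v'}-b_v)=o(1)$ for all $v<v'$. The
probability that both $L(x)+c-b_v$ and $L(x)+c-b_{v'}$ lie in $S$ is at
most $\varphi(b_{v'}-b_v)$, and (\ref{once}) follows. A cycle would give
$b_u=0$, whereas $\varphi(0)=1$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec_main}

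We shall show that
\begin{equation}
\limsup_{s\to\infty}q(s)\le\frac12\,.\label{goal}
\end{equation}
Since $\alpha<1$, this contradicts Lemma \ref{recurrence}~(ii).

Fix $0<\delta<1$, take $\eps$ from Lemma \ref{height}, and choose
$I\ge1$ with $\sum_{i>I}p_i<\eps\delta$. For $i\le I$ let $h_i$ be the
length of a longest directed path in $\{0,\ldots,I\}$ ending at $i$. By
Lemma \ref{rises} this length is finite. Since $0\to i$ for all $i\ge1$,
a longest path starts at $0$, and $h_0=0$.

Assign the number $h_i$ to those $w\in W_I(j)$ for which
$(j,w)\in\Ru_i$. By the definition of the arrows, this is a height on
$W_I(j)$ for all but $o(n)$ values of $j$. By Lemma \ref{tiling} and
Markov's inequality, $W_I(j)$ is an $\eps$--tiling for at least
$(1-\delta-o(1))n$ values of $j$. Averaging (\ref{mean_height}) over
$j$, we obtain
\begin{equation}
\sum_{i\le I}p_ih_i\ge(1-\delta)^2\,.\label{carries}
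\end{equation}

For $i\le I$ fix a longest path from $0$ to $i$, and for $i>I$ take the
path $0\to i$. Let $\Pi_i$ be the set of vertices of this path other
than $i$. Thus $\#\Pi_i=h_i$ for $i\le I$, and $0\in\Pi_i$ for all
$i\ge1$.

Let $\iota_1,\iota_2,\ldots$ be independent indices with the
distribution $(p_i)$, and put $Y_t=g_{\iota_1}+\ldots+g_{\iota_t}$. Fix
$T$ and define
\[ G(c)=\sum_{t=0}^T\E\,\varphi(c-Y_t)\,,\qquad c\in\Z\,. \]
For given $\iota_1,\ldots,\iota_{T+1}$, the numbers $Y_t+g_r$ with
$0\le t\le T$ and $r\in\Pi_{\iota_{t+1}}$, taken in their natural order,
are consecutive partial sums of a sequence of rises. By Lemma
\ref{rises},
\[ \sup_{c}\ \sum_{t=0}^T\ \sum_{r\in\Pi_{\iota_{t+1}}}
\varphi(c-Y_t-g_r)\le1+o(1)\,. \]
The left hand side never exceeds $(T+1)I$, and the law of the indices
does not depend on $n$. We may therefore take expectations by dominated
convergence. As $\iota_{t+1}$ is independent of $Y_t$, we get, uniformly
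in $c$,
\begin{equation}
\sum_ip_i\sum_{r\in\Pi_i}G(c-g_r)\le1+o(1)\,.\label{green}
\end{equation}
Keeping only the terms with $r=0$ shows that $G(c)\le2+o(1)$.

Now let $c$ be random with the law $\nu^{*s}$, so that $c$ is a sum of
$s$ independent steps. Fix $r\ge1$. Condition on the set of steps whose
index is $0$ or $r$, and on the indices of the other steps. The number
of steps with index $r$ is then binomial with parameter
$p_r/(p_0+p_r)\in(0,1)$. The number of trials tends to infinity in
probability as $s\to\infty$. Hence
$||\nu^{*s}*\delta_{-g_r}-\nu^{*s}||_1\to0$ as $s\to\infty$, uniformly
in $n$. Average (\ref{green}) over $c$, keep the terms with $i\le I$,
and use the bound on $G$ together with (\ref{carries}). This gives
\begin{equation}
(1-\delta)^2\,\E\,G(c)\le1+\gamma(s)+o(1)\,,\label{upper}
\end{equation}
where $\gamma(s)\to0$ as $s\to\infty$, and $\gamma(s)$ depends neither
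on $T$ nor on $n$.

With the usual scalar product in $\ell_2(\Z)$ we have
\[ \E\,\varphi(c-Y_t)=2^n\langle\mu*\nu^{*s},\,\mu*\nu^{*t}\rangle\,, \]
\[ \Pr(X_{s,t}\in S)=2^n\langle\mu*\lambda^{*s},\,\mu*\lambda^{*t}
\rangle\,. \]
All four measures are pointwise at most $2^{-n}$. By Lemma
\ref{replace}, $||\mu*\lambda^{*u}-\mu*\nu^{*u}||_1=o(1)$ for each fixed
$u$. Thus
\begin{equation}
\E\,G(c)=\sum_{t=0}^T\Pr(X_{s,t}\in S)+o(1)\,.\label{transfer}
\end{equation}

Finally we bound the last sum from below. Take $T=2K$. Suppose that
$X_{s,t}\in S$ for some $t\le K$. Let $t_0$ be the first such $t$, and
write $X_{s,t_0}=L(y)$ with $y\in C$. Each $X_{s,t}$ takes any given
value with probability at most $2^{-n}$. So, outside an event of
probability $o(1)$, the point $y$ has $(1/2+o(1))n$ non--zero
coordinates. The indices $l_{t_0+1},\ldots,l_{t_0+u}$ are uniform and
independent of $t_0$ and $y$. With probability $2^{-u}+o(1)$ they are
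distinct and lie in the support of $y$, and then $X_{s,t_0+u}\in S$.
Summing over $0\le u\le K$, we obtain
\begin{equation}
\sum_{t=0}^{2K}\Pr(X_{s,t}\in S)\ge(2-2^{-K})\,
\pi(\{s\}\times\{0,\ldots,K\})-o(1)\,.\label{lower}
\end{equation}

Combine (\ref{upper}), (\ref{transfer}) and (\ref{lower}), and let first
$n$ and then $K$ tend to infinity. We find that
\[ 2(1-\delta)^2q(s)\le1+\gamma(s)\,. \]
Letting $s\to\infty$ and then $\delta\to0$ gives (\ref{goal}), and
Theorem \ref{main} follows.

\section{Proof of Theorem \ref{explicit}}

We arrange the indices on a circle, as in Katona's method \cite{Ka}, and
count the last visits to $S$ of a walk which adds the numbers $a_i$ in
cyclic order. Counting last visits is standard in the potential theory
of random walks (see \cite{Sp}).

Let $a$ be admissible and put $A=a_1+\ldots+a_n$. There are $n2^{n-1}$
pairs $(x,i)$ with $x\in C$ and $x_i=1$. It is enough to show that the
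corresponding numbers
\[ L(x)-(a_1+\ldots+a_{i-1}) \]
are distinct modulo $A$.

Suppose that $(x,i)$ and $(x',i')$ give the same residue, and that
$L(x)\le L(x')$. Let $z\in C$ be the indicator vector of the cyclic
interval $i,i+1,\ldots,i'-1$, which is taken to be empty if $i=i'$. Then
\[ L(x')-L(x)\equiv L(z)\pmod A\,. \]
Both sides lie in $[0,A)$, because $L(x)>0$ and $z_{i'}=0$. So they are
equal, and $x+z-x'\in\B$ is a solution of (\ref{eq}). By admissibility
$x'=x+z$. If $i\ne i'$, the $i$--th coordinate of $x+z$ is $2$, which is
impossible. Hence $i=i'$ and $x=x'$.

\section{Proof of Corollary \ref{cor}}\label{sec_cor}

Let $\{a_1,\ldots,a_n\}$ be sum--primitive. Every $z\in\B$ can be
written as $2y-x$ with $x,y\in C$. If $z\ne0$ and $L(z)=0$, then
$L(x)=2L(y)>0$, so one non--empty subset sum is a proper divisor of
another. Hence $(a_1,\ldots,a_n)$ is admissible.

If $n\ge2$ and the elements do not exceed $N$, then Theorem
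\ref{explicit} gives $N>2^{n-1}$, as the elements are distinct. This is
the upper bound in (\ref{two}). Subsets of a sum--primitive set are
sum--primitive. So Theorem \ref{main} with $n=m+1$ shows that
$f(N)\le m$ for $N\le(2-\eps)2^m$ and large $m$.

The lower bounds in (\ref{two}) and (\ref{exact}) follow from the result
of \cite{ELRSS} that the set (\ref{example}) is sum--primitive. We
include a proof. Suppose that $L(x)=tL(y)$ with non--zero $x,y\in C$ and
an integer $t\ge2$. Then
\[ t\sum_iy_i2^{i-1}=\sum_ix_i2^{i-1}+(t|y|-|x|)\,2^n\,. \]
Regard the left hand side as a sum of $t|y|$ powers of two. As long as
two terms are equal and less than $2^n$, replace them by their sum. By
the uniqueness of binary expansion, the process ends with $|x|$ terms
less than $2^n$ and $t|y|-|x|$ terms equal to $2^n$. So the number of
terms has not changed. But at least one replacement was made, since
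$t\ge2$, and each replacement reduces the number of terms. This
contradiction completes the proof.

\begin{thebibliography}{99}

\bibitem{AB}
T. Adamczewski and T. F. Bloom, FrontierMath Erd\H os, preprint (2026),
arXiv:2609.25050.

\bibitem{Ale}
B. Alexeev, Reflected Layers and a Cube-Root Saving for Distinct Subset
Sums, exposition and Lean formalization (2026),
github.com/plby/lean-proofs.

\bibitem{Ali}
I. Aliev, Siegel's Lemma and Sum-Distinct Sets, Discrete Comput. Geom.
39 (2008) 59--66.

\bibitem{Bl}
T. F. Bloom, Erd\H os Problem 882, www.erdosproblems.com/882.

\bibitem{Bo}
B. Bollob\'as, On Generalized Graphs, Acta Math. Acad. Sci. Hungar. 16
(1965) 447--452.

\bibitem{Ch}
S. Chakraborty, Breaking the Gaussian Barrier for Subset Sums, preprint
(2026), arXiv:2612.41269.

\bibitem{DFX}
Q. Dubroff, J. Fox and M. W. Xu, A Note on the Erd\H os Distinct Subset
Sums Problem, SIAM J. Discrete Math. 35 (2021) no. 1 322--324.

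\bibitem{Er}
P. Erd\H os, Problems and Results in Additive Number Theory, Colloque
sur la Th\'eorie des Nombres, Bruxelles, 1955, 127--137.

\bibitem{ELRSS}
P. Erd\H os, V. Lev, G. Rauzy, C. S\'andor and A. S\'ark\"ozy, Greedy
Algorithm, Arithmetic Progressions, Subset Sums and Divisibility,
Discrete Math. 200 (1999) 119--135.

\bibitem{ER}
P. Erd\H os and R. Rado, Intersection Theorems for Systems of Sets, J.
London Math. Soc. 35 (1960) 85--90.

\bibitem{Ka}
G. O. H. Katona, A Simple Proof of the Erd\H os--Chao Ko--Rado Theorem,
J. Combin. Theory Ser. B 13 (1972) 183--184.

\bibitem{Kh}
A. Khintchine, Eine Versch\"arfung des Poincar\'eschen
``Wiederkehrsatzes'', Compositio Math. 1 (1935) 177--179.

\bibitem{Lu}
D. Lubell, A Short Proof of Sperner's Lemma, J. Combin. Theory 1 (1966)
299.

\bibitem{Sp}
F. Spitzer, Principles of Random Walk, Second edition, Springer-Verlag,
New York, 1976.

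\end{thebibliography}
\end{document}
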